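\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Zp}{\widehat{\mathbb{Z}}_p}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Symmetric designs modulo $m$ and\\
the converse of the Bruck--Ryser--Chowla theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every modulus $m$ and all sufficiently large $v$, we show that the
incidence equations of a symmetric $(v,k,\lambda)$ design are satisfied
modulo $m$ by a $(0,1)$-matrix if and only if they have a solution over
$\ZZ_m$. As a consequence, the converse of the Bruck--Ryser--Chowla theorem
holds modulo $m$ for all but finitely many parameter sets, and in particular
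for projective planes of all large orders.
\end{abstract}

\section{Introduction}

The incidence matrix $A$ of a symmetric $(v,k,\lambda)$ design satisfies
\begin{equation}\label{eq:inc}
AA^\top=A^\top A=nI+\lambda J,\qquad AJ=JA=kJ,
\end{equation}
where $n=k-\lambda$ and $J$ is the all-one matrix. Deciding which parameters
occur is a basic problem of design theory (see~\cite{Hall}). The
Bruck--Ryser--Chowla theorem~\cite{BR,CR} gives necessary conditions. They are
not sufficient, since no projective plane of order $10$ exists~\cite{LTS}.
Every parameter set excluded by that theorem is already excluded by reading
(\ref{eq:inc}) modulo a suitable integer $m$, without using the fact that the
entries of $A$ are $0$ and $1$. This raises the question of whether further
obstructions appear modulo $m$ when that fact is used. A naive count suggests
that they should: there are $2^{v^2}$ candidates, subject to about $v^2/2$
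congruences.

The $(0,1)$-matrices satisfying the incidence equations modulo $m$ are the
modular symmetric designs of Lee and Sz\"oll\H{o}si~\cite{LS}. They arose from
the modular Hadamard matrices of Marrero and Butson~\cite{MB}, which have been
studied for individual moduli such as $32$~\cite{EK}, $5$~\cite{LS}, and $7$
and $11$~\cite{Kup}. A solution for the modulus $64$ has been announced by
Eliahou (see~\cite[Section~5.4]{EKLO}). The modular designs used
in~\cite{LS,Kup} come mainly from modular Hadamard matrices and from known
families of ordinary designs. Even for $v\equiv k\equiv1$ modulo a prime, the
general construction in~\cite{Kup} depends on a case of Schinzel's
Hypothesis~H. To our knowledge, the existence problem for general parameters
has remained open.

In this paper, we solve this problem for every $m$ and all sufficiently large
$v$. We prove that a modular symmetric design exists if and only if
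(\ref{eq:inc}) has a solution over $\ZZ_m$ with arbitrary entries
(Theorem~\ref{thm:main}). It follows that, for each $m$, all but finitely many
parameter sets satisfying the Bruck--Ryser--Chowla conditions are realized by
a $(0,1)$-matrix modulo $m$ (Theorem~\ref{thm:BRC}). For odd prime moduli, the
criterion reduces to one congruence and one quadratic residue condition
(Corollary~\ref{cor:prime}).

For two classical facts, we use the four-parameter array, built from a skew matrix, with
which Harada~\cite{Harada} obtained frames of all large norms in certain
unimodular lattices, extending work of Chapman~\cite{Chapman}. The array
supplies frames of every norm in the lattices $\ZZ^r$, for suitable $r$. We use
these frames first to embed a lattice attached to $(v,k,\lambda)$ into a
unimodular lattice over the $p$-adic integers, and then to round the entries of
a solution to $0$ and $1$. The rounding is the new step. It borrows the use of
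parallel classes of an affine plane from Wallis~\cite{Wallis} and
McFarland~\cite{McF}, and the use of signed decompositions from Graver and
Jurkat~\cite{GJ} and Wilson~\cite{Wilson}.

Section~\ref{sec:pre} contains the definitions, the array and the $p$-adic
solutions. In Section~\ref{sec:round}, we give the method of rounding
(Proposition~\ref{prop:round}). In Section~\ref{sec:main}, we bring an
arbitrary solution into a form to which the method applies, and we deduce the
existence theorems. No computer calculation is used.

\section{Preliminaries}\label{sec:pre}

This section fixes the terminology and shows that the Bruck--Ryser--Chowla
conditions give solutions of (\ref{eq:inc}) modulo every integer. We write
$\ZZ_m$ for the integers modulo $m$, $\Zp$ for the $p$-adic integers and $\one$
for the all-one column vector.

\subsection{Modular symmetric designs}

Let $m\ge2$, $v\ge2$, $k$ and $\lambda$ be integers, and put $n=k-\lambda$. A
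{\em $(v,k,\lambda)$-solution modulo $m$} is an integer matrix of order $v$
satisfying (\ref{eq:inc}) modulo $m$. A {\em $(v,k,\lambda;m)$ design} is such
a solution with entries in $\{0,1\}$. The definition in~\cite{LS} omits the
condition on $A^\top A$, so our designs are also designs in that sense.
Computing $AA^\top J$ in two ways shows that a solution can exist only if
\begin{equation}\label{eq:count}
k^2\equiv n+\lambda v \pmod m .
\end{equation}
Solutions of the same order for coprime moduli can be combined by the Chinese
remainder theorem.

\begin{lem}\label{lem:four}
If there is a $(v,k,\lambda)$-solution modulo $m$, then there is a
$(v,k',\lambda')$-solution modulo ${\rm lcm}(m,4)$ with $k'\equiv k$ and
$\lambda'\equiv\lambda \pmod m$.
\end{lem}
\begin{proof}
The matrices $0,I,J,J-I$ satisfy (\ref{eq:inc}) exactly, with
$(k,\lambda)=(0,0)$, $(1,0)$, $(v,v)$, $(v-1,v-2)$, respectively. If $m$ is
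odd, combine the given solution with $I$ modulo $4$. If $m\equiv2\pmod4$, then
$\lambda(v-1)$ is even by (\ref{eq:count}), so one of the four pairs is
congruent to $(k,\lambda)$ modulo $2$. Combine the corresponding matrix modulo
$4$ with the given solution modulo $m/2$.
\end{proof}

\subsection{Skew matrices and frames}

Let $S$ be an integer matrix with $S^\top=-S$ and $SS^\top=jI$. The array
in~\cite[Proposition~3.1]{Harada} is, up to a scalar,
\[
F(S)=\begin{pmatrix} aI+bS & cI+dS\\ -cI+dS & aI-bS\end{pmatrix},
\qquad F(S)F(S)^\top=(a^2+jb^2+c^2+jd^2)I .
\]
A {\em weighing matrix} of weight $u$ is a square $(0,\pm1)$-matrix $W$ with
$WW^\top=uI$, that is, a $u$-frame with coordinates $0,\pm1$. Each row and each
column of $W$ has exactly $u$ nonzero entries. The array gives the following
two classical facts.

\begin{lem}\label{lem:frame}
Let $u$ be a positive integer.
\begin{itemize}
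\item[\rm (a)] There is a weighing matrix of weight $u$ and order $2^u$.
\item[\rm (b)] The quadratic forms $uI_4$ and $I_4$ are isometric over $\QQ$.
\end{itemize}
\end{lem}
\begin{proof}
For $(a,b,c,d)=(0,1,1,0)$, the matrix $F(S)$ is again skew, and it has entries
$0,\pm1$ if $S$ does. Iterating from $S=(0)$ gives (a). For (b), take $S$ of
order $2$ with $j=1$, and write $u=a^2+b^2+c^2+d^2$.
\end{proof}

\subsection{The Bruck--Ryser--Chowla conditions}

We call $(v,k,\lambda)$ {\em admissible} if $0<\lambda<k<v$ and
$k^2=n+\lambda v$. The {\em Bruck--Ryser--Chowla conditions} require that $n$
be a square if $v$ is even, and that
\[
x^2=ny^2+(-1)^{(v-1)/2}\lambda z^2
\]
have a nonzero integer solution if $v$ is odd. The next lemma is well known
(see~\cite[Chapter~10]{Hall}), and we recall its proof.

\begin{lem}\label{lem:rat}
An admissible triple satisfies the Bruck--Ryser--Chowla conditions if and only
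if the forms $nI_v+\lambda J$ and $I_v$ are isometric over $\QQ$.
\end{lem}
\begin{proof}
Splitting off $\one$ gives $I_v\cong H\perp\langle v\rangle$ and
$nI_v+\lambda J\cong nH\perp\langle v\rangle$. Since $n=k^2-\lambda v$, we have
$\langle v,-\lambda\rangle\cong\langle nv,-n\lambda\rangle$. By Witt
cancellation, the isometry in question is therefore equivalent to
\[
nI_v\perp\langle-n\lambda\rangle\cong I_v\perp\langle-\lambda\rangle .
\]
For even $v$, this holds exactly when $n$ is a square. By
Lemma~\ref{lem:frame}~(b), it reduces to
$\langle n,-n\lambda\rangle\cong\langle1,-\lambda\rangle$ if $v\equiv1\pmod 4$.
After $\langle 1,n\rangle$ is added to both sides, it reduces to
$\langle1,-n\lambda\rangle\cong\langle n,-\lambda\rangle$ if $v\equiv3\pmod4$.
Two binary forms of the same determinant are isometric exactly when they
represent a common nonzero value, and this gives the stated equation.
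\end{proof}

Hall and Ryser~\cite{HR} studied rational solutions of (\ref{eq:inc}). We need
integral ones over $\Zp$. A $\Zp$-lattice is {\em even} if all its norms lie in
$2\Zp$. We use the fact that every even lattice on a nondegenerate space over
$\QQ_p$ is contained in a maximal even lattice, and that any two maximal even
lattices on the space are isometric~\cite[82:18 and 91:2]{OM}.

\begin{prop}\label{prop:padic}
If an admissible triple $(v,k,\lambda)$ satisfies the Bruck--Ryser--Chowla
conditions, then there is a $(v,k,\lambda)$-solution modulo every $m$.
\end{prop}
\begin{proof}
It suffices to solve (\ref{eq:inc}) over $\Zp$ for each prime $p$. Let $V$ be
the space over $\QQ_p$ with basis $b_1,\dots,b_v$ and
$(b_i,b_j)=n\delta_{ij}+\lambda$. By Lemma~\ref{lem:rat}, $V\cong\QQ_p^v$. Put
\[
h=\frac{b_1+\dots+b_v}{k},\qquad e=\frac{b_1+\dots+b_k-\lambda h}{n}.
\]
Then $(h,b_i)=k$, $(h,h)=v$, $(e,b_i)\in\{0,1\}$ and $(e,h)=(e,e)=1$. Hence the
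$\Zp$-lattice $L$ generated by $h$, $e$ and the $b_i$ is integral, and
$(x,x)-(x,h)\in2\Zp$ for all $x\in L$.

Let $P$ be generated by $h$ if $p\nmid v$, and by $h$ and $e$ if $p\mid v$. Its
determinant, $v$ or $v-1$, is a unit. Thus $L=P\perp K$, and $K$ is even
because it is orthogonal to $h$. In the same way $\Zp^v=P'\perp K'$, where $P'$
is generated by $\one$, or by $\one$ and a coordinate vector. There is an
isometry $P\to P'$ taking $h$ to $\one$. The lattice $K'$ is even and
unimodular, hence maximal even. By Witt cancellation, $K$ and $K'$ span
isometric spaces, so $K$ embeds in $K'$.

We obtain an embedding $L\to\Zp^v$ taking $h$ to $\one$. The matrix $A$ whose
rows are the images of the $b_i$ satisfies $AA^\top=nI+\lambda J$ and
$AJ=JA=kJ$. Since $A$ is nonsingular and commutes with $J$, we also have
$A^\top A=A^{-1}(AA^\top)A=nI+\lambda J$.
\end{proof}

\section{Construction of $(0,1)$-matrices from frames}\label{sec:round}

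In this section, we give a method for turning an integer matrix into a larger
$(0,1)$-matrix that behaves in the same way in (\ref{eq:inc}) modulo $m$.

Throughout the section, $m$ is divisible by $4$, congruences are modulo $m$
unless stated otherwise, and $u$ is a fixed integer with $1\le u\le m$. All
weighing matrices have weight $u$. We put $w=2^m$. By
Lemma~\ref{lem:frame}~(a) and direct sums, we may fix a weighing matrix $W_0$
of order $w$.

\subsection{Expansions}

Let $T$ be an integer matrix of order $r$, and let $g$ be a positive integer
with $g\equiv1$. An {\em expansion} of $T$ of degree $g$ is an integer matrix
congruent to $T\otimes J_g+X$, where
\begin{equation}\label{eq:exp}
X(I_r\otimes J_g)\equiv(I_r\otimes J_g)X\equiv0,\qquad
XX^\top\equiv X^\top X\equiv uI_r\otimes(I_g-J_g).
\end{equation}
For example, if $W$ is a weighing matrix of order $r$, then
\begin{equation}\label{eq:pad}
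T\otimes J_g+W\otimes(I_g-J_g)
\end{equation}
is an expansion, because $(I_g-J_g)J_g\equiv0$ and $(I_g-J_g)^2\equiv I_g-J_g$.

An expansion of an expansion of $T$ is an expansion of $T$. Indeed, if the
second step has degree $g'$ and uses $X'$, then $X\otimes J_{g'}+X'$ satisfies
(\ref{eq:exp}) with degree $gg'$. The cross terms vanish, and
\[
(I_g-J_g)\otimes J_{g'}+I_g\otimes(I_{g'}-J_{g'})=I_{gg'}-J_{gg'} .
\]
We call $T$ {\em roundable} if some expansion of $T$ is a $(0,1)$-matrix. Every
$(0,1)$-matrix is roundable, with $g=1$. A matrix with a roundable expansion is
roundable.

\begin{lem}\label{lem:subst}
Let $T$ be a $(v,k,\lambda)$-solution modulo $m$ with $n\equiv u$, and let
$T_0$ be a square submatrix of order $r$. Replace each row and each column
meeting $T_0$ by $g$ copies, and then replace $T_0\otimes J_g$ by an expansion
of $T_0$ of degree $g$. The result is a $(v+r(g-1),k,\lambda)$-solution modulo
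$m$.
\end{lem}
\begin{proof}
The result is $T'\equiv P_1^\top TP_2+X$. Here $P_1$ and $P_2$ are the
$(0,1)$-matrices with $v$ rows recording the origin of each new row and column,
and $X$ is extended by zeros. We have $P_iP_i^\top\equiv I$,
$P_i\one\equiv\one$ and $P_i^\top\one=\one$. By (\ref{eq:exp}),
$XP_2^\top\equiv0$ and $XX^\top\equiv n(I-P_1^\top P_1)$. Hence
$T'\one\equiv k\one$ and
\[
T'T'^\top\equiv P_1^\top(nI+\lambda J)P_1+n(I-P_1^\top P_1)=nI+\lambda J .
\]
The same argument applies to $T'^\top$.
\end{proof}

\subsection{Reflections}

A weighing matrix $W$ {\em fits} a $(0,1)$-matrix $Y$ if $Y+W$ is again a
$(0,1)$-matrix. The following lemma is the basic step of the method.

\begin{lem}\label{lem:reflect}
Let $W_1,\dots,W_t$ be weighing matrices fitting a $(0,1)$-matrix $Y$. Suppose
that $Z\equiv\sum c_iW_i$ for integers $c_i$ with $\sum c_i\equiv0$. If $Y+Z$
is roundable, then so is $Y-Z$.
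\end{lem}
\begin{proof}
By Dirichlet's theorem, there is a prime $s\equiv-1$ with $s>mt$. Since
$s+1\equiv\sum c_i$, we can form a list $V_0,\dots,V_s$ of the matrices $W_i$
in which the number of occurrences of $W_i$ is congruent to $c_i$.

Let $E_0,\dots,E_s$ be the $(0,1)$-matrices of order $s^2$ belonging to the
parallel classes of the affine plane of order $s$. Thus the $(x,x')$ entry of
$E_a$ is $1$ when the points $x$ and $x'$ lie on a common line of the $a$th
class. We have
\[
E_aJ=sJ,\qquad E_a^2=sE_a,\qquad E_aE_b=J\ \ (a\ne b),\qquad
\sum_aE_a=sI+J .
\]
It follows that the symmetric matrices $G_a=E_a+J$ satisfy $G_aJ\equiv0$,
$G_aG_b\equiv0$ for $a\ne b$, and $\sum G_a^2\equiv-\sum G_a\equiv I-J$.
Therefore
\[
B=Y\otimes J+\sum_aV_a\otimes E_a\equiv(Y-Z)\otimes J+\sum_aV_a\otimes G_a
\]
is an expansion of $Y-Z$ of degree $s^2$.

For points $x\ne x'$, the submatrix of $B$ belonging to $(x,x')$ is one of the
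$(0,1)$-matrices $Y+V_a$. For $x=x'$, it is congruent to $Y+Z$. Let
$(Y+Z)\otimes J_g+X$ be congruent to a $(0,1)$-matrix, with $X$ as in
(\ref{eq:exp}). In $B\otimes J_g$, add $X$ to the submatrix belonging to
$(x,x)$, for every point $x$. The matrix added is a direct sum of copies of
$X$, so the result is an expansion of $B$. It is congruent to a $(0,1)$-matrix.
\end{proof}

\subsection{Arrays over a group}

For the rest of this section, $r$ is a multiple of $w$ with $r\ge3w$. Permuting
and negating rows and columns of $I_{r/w}\otimes W_0$ shows the following.
\begin{itemize}
\item[(W1)] Any vector with $u$ entries $\pm1$ and $r-u$ zeros occurs as any
given row, or any given column, of a weighing matrix of order $r$.
\item[(W2)] For $i\ne i'$ and $j\ne j'$, there is a weighing matrix $W$ of
order $r$ with $W_{ij}=1$ and $W_{ij'}=W_{i'j}=W_{i'j'}=0$.
\end{itemize}

Let $\Gamma$ be a finite abelian group with $|\Gamma|\equiv1$, so that
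$|\Gamma|$ is odd. A {\em cell} is a pair $e=(i,j)$ with $1\le i,j\le r$, and a
{\em position} in that cell is a pair $(e,\gamma)$ with $\gamma\in\Gamma$. A
{\em line} consists of all positions with a given $i$, or all positions with a
given $j$. An {\em array} is an integer-valued function $f$ on the positions.
We identify it with the matrix of order $r|\Gamma|$ whose
$((i,\alpha),(j,\beta))$ entry is $f((i,j),\beta-\alpha)$. A matrix of order
$r$ is an array over the trivial group.

Let $W$ be a weighing matrix of order $r$, and let $a,b\in\Gamma^r$. The
{\em piece} $W[a,b]$ is the array with value $W_{ij}$ at $((i,j),a_i+b_j)$ and
value $0$ elsewhere. It is obtained from $W\otimes I$ by permuting rows and
columns, so it is a weighing matrix. It fits a $(0,1)$-array $y$ exactly when
$y=0$ wherever the piece is $1$, and $y=1$ wherever the piece is $-1$.

We call a $(0,1)$-array $y$ {\em rich} if it has the following property.
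Whenever we choose $\mu_e\in\{1,2\}$, $c_e\in\{0,1\}$ and
$\Theta_e\subset\Gamma$ with $|\Theta_e|\le3$ for each cell $e$, there is
$x\in\Gamma$ such that
\begin{equation}\label{eq:rich}
y(e,\mu_ex+\theta)=c_e\quad\text{for all $e$ and all $\theta\in\Theta_e$}.
\end{equation}

\begin{lem}\label{lem:rich}
Given $r$ and $K$, if $|\Gamma|$ is sufficiently large, then there is a
$(0,1)$-array $\rho$ such that every $(0,1)$-array differing from $\rho$ in at
most $K$ positions of each cell is rich.
\end{lem}
\begin{proof}
Choose $\rho$ uniformly at random, and fix the data $\mu_e,c_e,\Theta_e$. For a
given $x$, the condition (\ref{eq:rich}) involves at most $3r^2$ positions.
Since $|\Gamma|$ is odd, each position is involved for at most three values of
$x$. We can therefore select at least $|\Gamma|/(7r^2)$ values of $x$ involving
pairwise disjoint sets of positions. These values satisfy (\ref{eq:rich}) for
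$\rho$ independently, each with probability at least $8^{-r^2}$.

The probability that at most $Kr^2$ of them do so is exponentially small in
$|\Gamma|$, while the number of possible data is polynomial in $|\Gamma|$.
Hence some $\rho$ has more than $Kr^2$ successful selected values for all data.
Changing at most $Kr^2$ positions leaves one of them successful.
\end{proof}

\begin{lem}\label{lem:span}
Let $y$ be rich. Let $z$ be an array whose sum over every line is divisible by
$m$, and whose sum over the positions with $y=1$ is even. Then
$(1-2y)z\equiv\sum c_iW_i$ for some pieces $W_i$ fitting $y$ and some integers
$c_i$ with $\sum c_i\equiv0$. Here the product $(1-2y)z$ is taken pointwise.
\end{lem}
\begin{proof}
Take the free $\ZZ_m$-module on the positions. Impose the relations saying that
the sum of the positions in the support of a piece is the same for all pieces
fitting $y$. Let $[e,\gamma]$ denote the image of a position in the quotient. A
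piece fitting $y$ equals $1-2y$ on its support, so it suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{e,\gamma}z(e,\gamma)[e,\gamma]=0 .
\end{equation}

We first show that $[e,\gamma]$ depends only on $e$ and $y(e,\gamma)$. Fix
$e=(i,j)$ and $c\in\{0,1\}$, and put $C=\{\gamma\mid y(e,\gamma)=c\}$. Suppose
that $\gamma$, $\gamma+\alpha$, $\gamma+\beta$ and $\gamma+\alpha+\beta$ lie in
$C$. Choose $W$ with $W_{ij}=1-2c$, and consider the four pieces $W[a,b]$ with
\[
a_i\in\{\gamma,\gamma+\alpha\},\qquad b_j\in\{0,\beta\},\qquad
a_{i'}=b_{j'}=x\quad(i'\ne i,\ j'\ne j).
\]
In a cell other than $e$, these pieces use only the positions
$x+\{\gamma,\gamma+\alpha\}$, or $x+\{0,\beta\}$, or $2x$. Since $y$ is rich,
all four pieces fit $y$ for some $x$. In their alternating sum, every cell
other than $e$ cancels. Thus
\[
[e,\gamma+\alpha]-[e,\gamma]=[e,\gamma+\beta+\alpha]-[e,\gamma+\beta].
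\]
So $h(\alpha)=[e,\gamma+\alpha]-[e,\gamma]$ does not depend on the choice of
$\gamma$ with $\gamma,\gamma+\alpha\in C$. For any $\alpha$ and $\alpha'$,
richness gives $\gamma$ with
$\gamma,\gamma+\alpha,\gamma+\alpha+\alpha'\in C$. Hence $h$ is defined on all
of $\Gamma$ and is additive. Since $|\Gamma|$ is coprime to $m$, we get $h=0$,
as claimed. Write $e_c$ for the common image of the positions $(e,\gamma)$ with
$\gamma\in C$.

By richness, every weighing matrix $W$ of order $r$ has a piece fitting $y$,
with all $a_i=x$ and all $b_j=0$. Therefore
\[
\Sigma(W)=\sum_{W_e=1}e_0+\sum_{W_e=-1}e_1
\]
does not depend on $W$. Take $W$ as in (W2). Form the alternating sum of
$\Sigma$ over the four matrices obtained by exchanging or not exchanging the
rows $i,i'$ and the columns $j,j'$. This gives
\[
(i,j)_0-(i,j')_0-(i',j)_0+(i',j')_0=0 .
\]
Hence $(i,j)_0=\xi_i+\zeta_j$ for suitable elements $\xi_i$ and $\zeta_j$.

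Next put $d_{ij}=(i,j)_1-(i,j)_0$. Negating the $i$th row of $W$ gives
$\sum_jW_{ij}d_{ij}=0$. By (W1), we may change one sign in this relation, or
replace one index by another. This shows that $2d_{ij}=0$ and $d_{ij}=d_{ij'}$.
Using columns in the same way, we see that all $d_{ij}$ equal one element $d$
with $2d=0$. Thus
\[
[(i,j),\gamma]=\xi_i+\zeta_j+y((i,j),\gamma)\,d ,
\]
and (\ref{eq:goal}) follows from the assumptions on $z$.
\end{proof}

\subsection{Rounding}

For an integer $t$, put $\chi(t)=t(t-1)/2$ and $\eta(t)=\lfloor t^2/4\rfloor$.
Both vanish at $0$ and $1$, and $\eta(t)$ is odd exactly when
$t\equiv2\pmod4$. We call an array $f$ {\em balanced} if the sum of $\chi(f)$
over every line is divisible by $m$, and the sum of $\eta(f)$ over all
positions is even. Whether $f$ is balanced depends only on the elements
\[
\pi_e(f)=\Big(\sum_\gamma\chi(f(e,\gamma)),\ \sum_\gamma\eta(f(e,\gamma))\Big)
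\in\ZZ_m\times\ZZ_2 .
\]

\begin{lem}\label{lem:step}
Let $y$ be rich, and suppose that $f$ and $2y-f$ are balanced. Then $f$ is
roundable if and only if $2y-f$ is roundable.
\end{lem}
\begin{proof}
Put $z=(1-2y)(f-y)$. Checking the cases $y=0$ and $y=1$ gives the pointwise
identities
\[
z=\chi(2y-f)-\chi(f),\qquad yz=\eta(2y-f)-\eta(f).
\]
So Lemma~\ref{lem:span} applies to $z$. Since $(1-2y)z=f-y$, we can use
Lemma~\ref{lem:reflect} with $Y=y$ and $Z=\pm(f-y)$.
\end{proof}

\begin{prop}\label{prop:round}
Let $r$ be a multiple of $w$ with $r\ge3w$. Every balanced integer matrix of
order $r$ is roundable.
\end{prop}
\begin{proof}
We first pass to an array containing many zeros and ones. Let $f$ be an array
over $\Gamma$. Take $\gamma_0\in\Gamma$, a weighing matrix $W$ of order $r$,
and $g\equiv1$ with $g>2m$. Define an array over $\Gamma\times\ZZ_g$ by
\[
f'(e,(\gamma,\gamma'))=
\begin{cases}
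f(e,\gamma)-W_e&\text{if $\gamma=\gamma_0$ and $\gamma'\ne0$},\\
f(e,\gamma)&\text{otherwise.}
\end{cases}
\]
This is an expansion of $f$ of the form (\ref{eq:pad}), and
$\pi_e(f')=\pi_e(f)$ for all $e$. No value becomes less frequent in any cell.
If a value $t$ occurs in a given cell, then by choosing $\gamma_0$ and $W$ we
can make $t+1$, or $t-1$, occur there at least $2m$ times.

By repeating this operation, we may replace the given matrix by a balanced
array $f$ with at least $2m$ zeros and at least $2m$ ones in every cell. We may
also assume that $|\Gamma|$ is so large that Lemma~\ref{lem:rich} provides an
array $\rho$ for $K=2m+3$.

In each cell, reserve two disjoint sets of positions, each consisting of one
position with value $0$ and $m$ positions with value $1$. We call them the
first and the second {\em register}. To {\em switch} a register position is to
change its value from $0$ to $2$, or from $1$ to $-1$. These changes add
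$(1,1)$ and $(1,0)$ to $\pi_e$, respectively. Hence any element of
$\ZZ_m\times\ZZ_2$ can be added to $\pi_e$ by switching a subset of one
register.

Let $f_1$ and $f_2$ be balanced arrays agreeing with $f$ on the second
registers. Suppose that $f_2-f_1$ takes values in $\{0,\pm2\}$ and is nonzero
in at most $m+2$ positions of each cell. We claim that $f_1$ is roundable if
and only if $f_2$ is.

To see this, define a $(0,1)$-array $y_1$ as follows. Put $y_1=0$ where
$f_2-f_1=2$, put $y_1=1$ where $f_2-f_1=-2$, and put $y_1=\rho$ at all other
positions outside the second registers. At a position of a second register,
$2y_1-f_1$ has the original value if $y_1=f_1$, and the switched value
otherwise. So we can choose $y_1$ on these registers in such a way that
$\pi_e(2y_1-f_1)=\pi_e(f_1)$ for every $e$. Then $f_3=2y_1-f_1$ is balanced.
The array $y_2=y_1+(f_2-f_1)/2$ is a $(0,1)$-array, and $f_2=2y_2-f_3$. Both
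$y_1$ and $y_2$ differ from $\rho$ in at most $2m+3$ positions of each cell, so
both are rich. The claim follows by applying Lemma~\ref{lem:step} twice.

Now choose a position outside the registers whose value is not $0$ or $1$, and
move that value by $2$ towards $\{0,1\}$. At the same time, choose anew the
switched subset of the first register of that cell so that $\pi_e$ is
unchanged. The claim applies to this move. After finitely many moves, all
values outside the first registers are $0$ or $1$, and the array is still
balanced. In one last move, restore all first registers to their original
values. The result is a $(0,1)$-array, which is balanced and roundable. By the
claim, $f$ is roundable.
\end{proof}

\section{Existence of modular symmetric designs}\label{sec:main}

In this section, we determine when a $(v,k,\lambda;m)$ design exists for large
$v$.

\subsection{Solutions with prescribed rows and columns}

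Proposition~\ref{prop:round} applies only to a submatrix whose order is
divisible by $w$, so the remaining rows and columns must be made into
$(0,1)$-vectors beforehand. In this subsection we keep the conventions of
Section~\ref{sec:round}. A solution means a solution modulo $m$ with fixed $k$
and $\lambda$, where $n\equiv u$. The first lemma uses a transformation of
Eichler--Siegel type.

\begin{lem}\label{lem:rows}
Let $X$ consist of $\ell$ rows of a solution $T$. Let $Y$ be a $(0,1)$-matrix
of the same size with $YY^\top\equiv nI+\lambda J$ and $Y\one\equiv k\one$.
Suppose that $X$ and $Y$ agree on a set $\Omega$ of columns consisting of the
$\ell$ columns of $I_\ell$ and $\ell(m-1)$ zero columns. Then there is a
solution in which those $\ell$ rows form $Y$, and which agrees with $T$ in
every column outside $\Omega$ where $X$ and $Y$ agree.
\end{lem}
\begin{proof}
Partition $\Omega$ into $\ell$ sets of size $m$, the $i$th of which contains
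the $i$th column of $I_\ell$. Let the rows of $U$ be the characteristic vectors
of these sets, and put $D=Y-X$. Then $XU^\top=I$, and the products $UU^\top$,
$DU^\top$, $U\one$ and $D\one$ are congruent to $0$. Define
\[
Q=I+U^\top D-D^\top U+U^\top XD^\top U .
\]
We find that $XQ=Y$, that $Q\one\equiv Q^\top\one\equiv\one$, and that
\[
QQ^\top\equiv I+U^\top(XD^\top+DX^\top+DD^\top)U
=I+U^\top(YY^\top-XX^\top)U\equiv I .
\]
Hence $TQ$ is a solution. If the $j$th columns of $D$ and $U$ vanish, then $Q$
fixes the $j$th coordinate vector, so $TQ$ and $T$ have the same $j$th column.
\end{proof}

Any list of $(0,1)$-columns of length $\ell$ can be completed to a matrix $Y$
satisfying the two congruences of the lemma. For each pair of rows, append
fewer than $m$ columns with ones in just these two rows, to correct their inner
product. Then, for each row, append fewer than $m$ columns with a single one,
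to correct its sum. Any number of zero columns may follow.

\begin{lem}\label{lem:prepare}
Suppose that there is a solution of order $v_1\ge w$. Then there is a solution
$T$, of order congruent to $v_1$ modulo $wm$, having a square submatrix $T_0$
with the following properties.
\begin{itemize}
\item[\rm (a)] The order of $T_0$ is a multiple of $w$ and is at least $3w$,
and $T_0$ is balanced.
\item[\rm (b)] All entries of $T$ outside $T_0$ are $0$ or $1$.
\item[\rm (c)] The rows not meeting $T_0$ contain a $(0,1)$-submatrix $B$ of
order $w$ such that $B-W_0$ is a $(0,1)$-matrix.
\end{itemize}
\end{lem}
\begin{proof}
Represent some entry of the given solution by an integer $t\ge1$. Apply
Lemma~\ref{lem:subst} to a submatrix of order $w$ containing this entry, using
(\ref{eq:pad}) with $g>1$ and with $W$ equal to $1$ at that place. The entry
becomes the block $(t-1)J_g+I_g$. Repeating this, we obtain a solution
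containing $I_g$, with $g$ as large as we please. Each step changes the order
by a multiple of $wm$. We permute rows and columns so that $I_g$ is in the
upper left corner.

Let $d$ satisfy $w\le d<2w$ and $d\equiv v_1\pmod w$. Let $X$ consist of the
first $d+6$ rows, and let $C$ be the set of columns $d+7,\dots,2d+6$. These
columns are zero in $X$. Choose a set $\Omega$ for $X$, as in
Lemma~\ref{lem:rows}, among the first $g$ columns and disjoint from $C$. Let
$B$ be the $(0,1)$-matrix having ones exactly where $W_0$ is $1$. Since $g$ is
large, the completion described above gives a matrix $Y$ for
Lemma~\ref{lem:rows} that agrees with $X$ on $\Omega\cup C$, contains $B$ in
its first $w$ rows, and has at least $8m$ further zero columns.

We adjust $Y$ in order to control the sum of $\eta$. By the Chinese remainder
theorem, there is an integer $\theta$ with $\theta(1+3\theta)\equiv0\pmod m$
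and $\theta\equiv1\pmod4$. Put
\[
z=(1,1,1,-1,-1,-1)^\top,\qquad R=I_6+\theta zz^\top .
\]
Then $RR^\top\equiv I$ and $R\one=\one$. Let $Y^*$ consist of the last six rows
of $Y$, and let $\Delta(Y)$ be the number of entries of $RY^*$ congruent to $2$
modulo $4$. We claim that $\Delta(Y)$ can be made odd.

For each nonzero $\tau\in\{0,1\}^3$ of weight $|\tau|$, consider the column
with $\tau$ in the rows $d+1,d+2,d+3$ and zeros elsewhere. Put one copy of it
in place of a spare zero column if $|\tau|$ is even, and $m-1$ copies if
$|\tau|$ is odd. This changes neither $YY^\top$ nor $Y\one$ modulo $m$, since a
polynomial of degree at most two has alternating sum zero over $\{0,1\}^3$. For
$|\tau|=1,2,3$, multiplication by $R$ gives, modulo $4$ and up to order,
\[
(2,1,1,3,3,3),\qquad(3,3,2,2,2,2),\qquad(0,0,0,1,1,1),
\]
respectively. Thus $\Delta(Y)$ increases by $3(m-1)+12$, which is odd. This
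proves the claim.

Apply Lemma~\ref{lem:rows} with $\Delta(Y)$ odd. The columns in $C$ are
unchanged, so they still contain their part of $I_g$. We can therefore apply
Lemma~\ref{lem:rows} to the transpose and turn the columns in $C$ into
$(0,1)$-vectors. In doing so, we choose the new set $\Omega$ disjoint from the
first $d+6$ rows, and we keep the zeros of $C$ in these rows. Then the first
$d+6$ rows still form $Y$.

Multiplying the rows $d+1,\dots,d+6$ by $R$ gives another solution. It has the
same first $d$ rows and the same columns in $C$. Since $\Delta(Y)$ is odd, one
of the two solutions has an even number of entries congruent to $2$ modulo $4$.
Let $T$ be this one, and obtain $T_0$ by deleting the first $d$ rows and the
columns in $C$. Then (b) and (c) hold, the order of $T_0$ is as in (a), and the
sum of $\eta$ over $T_0$ is even.

It remains to correct the sums of $\chi$. In each row and each column of $T$,
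both the sum of the entries and the sum of their squares are congruent to $k$.
By (b), the sum of $\chi$ over a line of $T_0$ is therefore congruent to $0$ or
$m/2$. Call the line defective in the second case. Adding $m$ to an entry
changes $\chi$ by $m/2$ modulo $m$, and it preserves the parity of $\eta$. Add
$m$ to the first entry of every defective row. The total sum of $\chi$ is now
divisible by $m$, so the number of defective columns is even. Add $m$ to the
first entry of each of these columns. Then $T_0$ is balanced, and $T$ is
unchanged modulo $m$.
\end{proof}

\subsection{Arbitrary parameters}

The preceding lemma and the method of Section~\ref{sec:round} give the main
result.

\begin{thm}\label{thm:main}
For every $m\ge2$, there is an integer $v_0(m)$ with the following property.
For all $v\ge v_0(m)$ and all integers $k$ and $\lambda$, a $(v,k,\lambda;m)$
design exists if and only if the equations (\ref{eq:inc}) have a solution of
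order $v$ over $\ZZ_m$.
\end{thm}
\begin{proof}
A design is a solution. For the converse, we may assume by
Lemma~\ref{lem:four} that $4\mid m$. Put $w=2^m$, and divide the triples
$(v,k,\lambda)$ into finitely many classes according to $v$ modulo $wm$ and
$k,\lambda$ modulo $m$. It suffices to show that, if a class contains a triple
$(v_1,k,\lambda)$ with $v_1\ge w$ for which a solution exists, then designs
exist for all large $v$ in that class.

Choose $u\equiv k-\lambda\pmod m$ with $1\le u\le m$, and take $T$ and $T_0$
from Lemma~\ref{lem:prepare}. By Proposition~\ref{prop:round}, $T_0$ has a
$(0,1)$-expansion. By Lemma~\ref{lem:subst} and property (b), substituting it
into $T$ gives a $(v_2,k,\lambda;m)$ design. Since the order of $T_0$ is
divisible by $w$, we have $v_2\equiv v_1\pmod{wm}$.

This design still contains the submatrix $B$ of property (c). For every
positive $g\equiv1\pmod m$, the expansion
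$B\otimes J_g+W_0\otimes(I_g-J_g)$ is a $(0,1)$-matrix, because its entries are
entries of $B$ or of $B-W_0$. Lemma~\ref{lem:subst} now gives a design of order
$v_2+w(g-1)$. These orders include every $v\ge v_2$ with
$v\equiv v_1\pmod{wm}$.
\end{proof}

\subsection{The converse of the Bruck--Ryser--Chowla theorem}

Only finitely many admissible triples have $v<v_0(m)$. Thus
Proposition~\ref{prop:padic} and Theorem~\ref{thm:main} give the following.

\begin{thm}\label{thm:BRC}
Let $m\ge2$. For all but finitely many admissible triples $(v,k,\lambda)$
satisfying the Bruck--Ryser--Chowla conditions, there is a $(v,k,\lambda;m)$
design.
\end{thm}

For projective planes, this reads as follows.

\begin{cor}\label{cor:plane}
Let $m\ge2$, and let $n$ be sufficiently large in terms of $m$. If
$n\equiv0,3\pmod4$, or if $n$ is a sum of two squares, then there is a
$(0,1)$-matrix $A$ of order $n^2+n+1$ such that
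\[
AA^\top\equiv A^\top A\equiv nI+J,\qquad AJ\equiv JA\equiv(n+1)J\pmod m .
\]
\end{cor}

\subsection{Prime moduli and moduli coprime to $2n$}

For these moduli, the criterion of Theorem~\ref{thm:main} can be made explicit.

\begin{cor}\label{cor:prime}
Let $m$ be odd, and suppose that $m$ is a prime or is coprime to
$n=k-\lambda$. For $v\ge v_0(m)$, a $(v,k,\lambda;m)$ design exists if and only
if both of the following hold.
\begin{itemize}
\item[\rm (a)] $k(k-1)\equiv\lambda(v-1)\pmod m$.
\item[\rm (b)] $v$ is odd, or $n$ is congruent to a square modulo $m$.
\end{itemize}
\end{cor}
\begin{proof}
Condition (a) is (\ref{eq:count}), so we assume it. By
Theorem~\ref{thm:main}, it suffices to show that (b) is equivalent to the
existence of a solution. If $m$ is a prime dividing $n$, then (b) holds, and
(a) gives $k\equiv0$ or $k\equiv v\pmod m$. In this case $0$ or $J$ is a
solution. Otherwise, we may assume that $m$ is a power of an odd prime $p$ not
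dividing $n$.

Suppose that $p\mid v$. Then $n\equiv k^2\pmod p$, so $n=x^2$ for some
$x\in\Zp$ with $x\equiv k\pmod p$. Hence (b) holds, and
$xI+\lambda(k+x)^{-1}J$ is a solution modulo $m$.

Suppose that $p\nmid v$. Then $\Zp^v=\Zp\one\perp K$, where $K$ is unimodular
of rank $v-1$. A solution acts on $K/pK$ and multiplies the form by $n$. Taking
determinants shows that $n^{v-1}$ is a square modulo $p$, which is equivalent
to (b). Conversely, unimodular $\Zp$-lattices are classified by rank and
determinant~\cite[92:1a]{OM}. So, if (b) holds, some linear automorphism of $K$
multiplies the form by $n$. Extending it by $\one\mapsto k\one$ gives a
solution modulo $m$.
\end{proof}

\subsection{Remarks on the hypotheses}

\begin{rem}
The Bruck--Ryser--Chowla conditions are exactly what solvability modulo every
integer requires. Indeed, if an admissible triple has a solution modulo every
$m$, then it has one over every $\Zp$ by compactness. The Hasse--Minkowski
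theorem and Lemma~\ref{lem:rat} then give the conditions.
\end{rem}

\begin{rem}
For an admissible triple and $m>v$, a $(v,k,\lambda;m)$ design is an ordinary
symmetric design. Hence the exceptions in Theorem~\ref{thm:BRC} cannot be
removed: by~\cite{LTS}, the triple $(111,11,1)$ is an exception for every
$m>111$. For the same reason, our results do not produce ordinary designs. They
show that no fixed modulus can exclude infinitely many parameter sets beyond
those excluded by the Bruck--Ryser--Chowla theorem.
\end{rem}

The designs constructed above are extremely large, and we have not estimated
$v_0(m)$. It would be interesting to know whether $v_0(m)$ can be bounded by a
polynomial in $m$.

\end{document}
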